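\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\allowdisplaybreaks

\title{The Price of Incentive Compatibility in\\ Joint Service Depth and Priority Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A provider of AI services decides both how much effort to spend on a job, called its service depth, and which job to process first. When customers' delay sensitivities are private, these decisions must be offered through a price menu, and welfare can be lost. For a single-server queue with exponential service times, Elmachtoub, Kanoria, and Tan (2026) prove that the best menu retains $3/4$ of the centralized welfare when there are two customer types and service value is linear in depth.

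We remove both restrictions and find the exact worst case. With $n$ types and any concave value function, the best menu retains a fraction $(n+1)/(2n)$ of the centralized welfare. With an arbitrary type distribution it retains $1/2$, even against a decision maker who randomizes depths and observes realized service times. Both constants are tight. We also show that an optimal menu always gives more delay-sensitive customers higher priority and weakly smaller depth. We then relax the exponential assumption. The constant $(n+1)/(2n)$ holds for all service times that are new better than used in expectation, and $1/2$ holds whenever the coefficient of variation is at most one. Some condition of this kind is necessary: over all service-time distributions, the worst-case fraction is of order $1/n$.
\end{abstract}

\section{Introduction}

In an AI service, the length of a job is partly a decision. Longer reasoning improves the answer, and it also keeps other requests waiting. A provider therefore has two controls, the \emph{service depth} of each job and its priority. The right choice depends on how costly delay is to each customer, which the provider can usually learn only by letting customers choose from a menu.

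\citet{EKT}, henceforth EKT, introduce a queueing model of this problem and identify a conflict between efficiency and self-selection. A centralized decision maker may want to give a large patient group shallow service at high priority, and a small impatient group deep service at low priority. No prices support this allocation. For two types and a linear value function, EKT show that the resulting loss is at most one quarter of the welfare, and that this is tight. For a type distribution with a positive density, they show that nothing is lost. These results give no guarantee for three types, for diminishing returns to depth, or for a distribution with both atoms and a density. We therefore ask:
\begin{center}
\emph{How much welfare can private delay sensitivities cost, over all populations and all value functions?}
\end{center}

We answer this question exactly. The proof does not require solving the centralized problem. Starting from any allocation, we average the depths of adjacent types until depth is monotone in patience, multiply all depths by a common factor, and serve customers in order of delay sensitivity. The new allocation can be priced. Concavity limits the loss of service value, and two queue-length bounds show that the delay cost falls at least in the same proportion.

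\subsection{Main Contributions}
Write $\W_C$ for the centralized optimal welfare and $\W_D$ for the welfare of the best menu.
\begin{enumerate}
\item For $n$ types and every concave value function $V$, we prove
\[
\W_D\ \ge\ \frac{n+1}{2n}\,\W_C
\]
(Proposition~\ref{prop:main}). The constant is tight for every $n$. For $n\ge 2$, it is tight for a given $V$ if and only if $\inf_{x>0}V(x/2)/V(x)=1/2$, which includes every $V$ with finite slope at zero. The bound in Proposition~4 of EKT is the case of $n=2$ and linear $V$.
\item For $n$ types and every concave $V$, an optimal menu uses monotone depths and strict priority by delay sensitivity (Proposition~\ref{prop:structure}). EKT prove this for two types and linear $V$.
\item For every type distribution, $\W_D\ge\W_C/2$ (Proposition~\ref{prop:general}). A single atom of arbitrarily small probability is enough to make this bound tight.
\item EKT list non-exponential service as a direction for future work. We extend the constant $(n+1)/(2n)$ to service times that are new better than used in expectation (Proposition~\ref{prop:nbue}), and give a guarantee that depends only on the second moment (Proposition~\ref{prop:moment}). We also disprove the distribution-free version of our bound (Proposition~\ref{prop:heavy}).
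\end{enumerate}

Section~\ref{sec:lit} discusses related work, and Section~\ref{sec:model} states the model. Sections~\ref{sec:finite} and~\ref{sec:general} treat finite and general type distributions. Section~\ref{sec:ext} considers other service-time distributions, and Section~\ref{sec:conclusion} concludes. All proofs are in the appendices.

\section{Literature Review}\label{sec:lit}

Our analysis draws on work in service design, priority pricing, and scheduling theory.

\paragraph{Service depth and AI systems.}
\citet{Ha} and \citet{Anand} study queues in which the amount of service is a choice. Recent work on LLM inference designs priority auctions \citep{Harris} and latency-aware menus \citep{McDougall}. The closest work is EKT, and we know of no other bound on the welfare gap in their model. Besides the model, we use two of their ideas. One is to split the delay cost over nested sets of the most impatient customers, as in the proof of their Proposition~5. The other is their tight example with a rare impatient type, which we extend to a hierarchy of rare types.

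\paragraph{Priority pricing.}
With exogenous service requirements, \citet{MW} implement the efficient priority rule by prices. \citet{Afeche} and \citet{AP} show that revenue maximization can call for strategic delay. Our averaging step is the ironing of \citet{MR} and \citet{Myerson}, or equivalently isotonic regression \citep{Barlow}. We apply it to service depths.

\paragraph{Bounds on queue lengths.}
We use the conservation inequalities of \citet{CM} and the distribution-free lower bound of \citet{WHO}. For non-exponential service times, we adapt the optimal stopping problem and the work-integral identity of \citet{SGH} and \citet{SH}. Charging delay to pairs of jobs is standard in nonclairvoyant scheduling \citep{MPT}. Comparing a restricted system at reduced load with an unrestricted one at full load is in the spirit of resource augmentation \citep{KP,RT}.

\section{Problem Formulation}\label{sec:model}

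\subsection{Queueing Framework}
We follow the model of EKT. A single server faces Poisson arrivals at rate $\lambda$. Delay sensitivities $\theta$ are i.i.d.\ with distribution $F$ on $[\underline\theta,\bar\theta]\subset(0,\infty)$. A customer given depth $x\ge0$ requires $x\xi$ units of service, where the factors $\xi$ are i.i.d.\ with mean one and independent of everything else. Except in Section~\ref{sec:ext}, $\xi$ is exponential. The customer receives value $V(x)$, where $V$ is continuous, nondecreasing, concave, and not identically zero, with $V(0)=0$. We do not need differentiability.

An allocation specifies a depth $x(\theta)$ and an expected sojourn time $w(\theta)$ for each type. Its welfare is
\[
\W(x,w)=\lambda\,\E\big[V(x(\theta))-\theta w(\theta)\big].
\]

\subsection{Centralized Benchmark}
Depths depend on the type and not on the state of the queue. A scheduling rule may preempt without loss of work, share the server, randomize, idle, and hold finished customers. It observes types and attained service, but not remaining service times or future arrivals. An allocation is \emph{feasible} if $\lambda\E[x(\theta)]<1$ and some rule produces $w$ in a steady state with finite mean sojourn time. The supremum of welfare over feasible allocations is $\W_C$.

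Customers with depth zero leave at once in every allocation that we construct. Our upper bounds remain valid if such customers can be held.

\subsection{Decentralized Mechanism}
A feasible allocation is \emph{implementable} if there are prices $p(\theta)$ such that
\[
V(x(\theta))-\theta w(\theta)-p(\theta)\ \ge\ \max\big\{0,\ V(x(\theta'))-\theta w(\theta')-p(\theta')\big\}
\]
for all types $\theta,\theta'$. As in EKT, prices are transfers and may have either sign. The supremum of welfare over implementable allocations is $\W_D$. When $\W_C>0$, the welfare gap is $\mathcal G=1-\W_D/\W_C$. The following fact is standard; see Lemmas~2 and~4 of EKT.

\begin{lemma}\label{lem:ic}
A feasible allocation is implementable if and only if $w(\theta)$ is nonincreasing in $\theta$.
\end{lemma}

\section{Finite-Type Model}\label{sec:finite}

Let the types be $\theta_1>\dots>\theta_n>0$, with arrival rates $\lambda_i>0$. Implementability then means $w_1\le\dots\le w_n$. The proofs for this section are in Appendix~\ref{app:finite}. For a depth vector $x$, define
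\[
\rho_i=\lambda_ix_i,\qquad \sigma_k=\sum_{i\le k}\rho_i,\qquad Q_k=\sum_{i\le k}\lambda_ix_i^2,\qquad
\Delta_i=\frac1{1-\sigma_i}-\frac1{1-\sigma_{i-1}}=\frac{\rho_i}{(1-\sigma_{i-1})(1-\sigma_i)}.
\]
We write $\sigma_k(x)$ and $Q_k(x)$ when the vector needs to be named. By Little's law, $L_k(w)=\sum_{i\le k}\lambda_iw_i$ is the mean number of customers present from the $k$ most impatient types. With $\theta_{n+1}=0$, the delay cost is a nonnegative combination of these numbers:
\begin{equation}\label{eq:cost}
\sum_{i=1}^n\theta_i\lambda_iw_i=\sum_{k=1}^n(\theta_k-\theta_{k+1})L_k(w).
\end{equation}

We use two classical facts. Every feasible allocation satisfies the conservation inequalities \citep{CM}
\begin{equation}\label{eq:cons}
\sum_{i\in I}\lambda_ix_iw_i\ \ge\ \frac{\sum_{i\in I}\lambda_ix_i^2}{1-\sum_{i\in I}\lambda_ix_i},\qquad I\subseteq\{1,\dots,n\}.
\end{equation}
Preemptive priority in the order $1,2,\dots,n$ gives the sojourn times \citep{HB}
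\begin{equation}\label{eq:prio}
w_i^*(x)=\frac{x_i}{1-\sigma_i}+\frac{Q_{i-1}}{(1-\sigma_{i-1})(1-\sigma_i)}.
\end{equation}

\subsection{Centralized Optimum}
We first bound how short the centralized queue can be. Define
\[
t_n=\frac{n+1}{2n},\qquad \ell_n(\sigma)=n\big((1-\sigma)^{-1/n}-1\big).
\]

\begin{lemma}\label{lem:lower}
For every feasible allocation and every $k$,
\[
L_k(w)\ \ge\ \ell_n(\sigma_k)\ \ge\ \frac{\sigma_k}{1-t_n\sigma_k}.
\]
\end{lemma}

A single type with load $\sigma$ keeps at least $\sigma/(1-\sigma)$ customers in the system. The decision maker can do better by spreading the same load over jobs of very different lengths and serving the short ones first. Lemma~\ref{lem:lower} limits this gain when only $n$ depths are available.

\subsection{Optimal Decentralized Mechanism}
Call a depth vector \emph{monotone} if $x_1\le\dots\le x_n$. For such a vector, the priority order in \eqref{eq:prio} can be priced, and it never produces a longer queue than a single type with the same load.

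\begin{lemma}\label{lem:upper}
If $x$ is monotone and $\sigma_n<1$, then $(x,w^*(x))$ is implementable, and $L_k(w^*(x))\le\sigma_k/(1-\sigma_k)$ for every $k$.
\end{lemma}

Any vector $x$ can be made monotone by ironing. Consider the greatest convex minorant of the points $(\lambda_1+\dots+\lambda_k,\ \sigma_k)$, $k=0,\dots,n$, and let $\hat x_i$ be its slope over the $i$th interval. A \emph{block} is a maximal set of consecutive indices with the same slope.

\begin{lemma}\label{lem:iron}
The vector $\hat x$ is nonnegative and monotone. It satisfies $\sigma_k(\hat x)\le\sigma_k(x)$ for every $k$, with equality when $k$ ends a block, and $\sum_i\lambda_iV(\hat x_i)\ge\sum_i\lambda_iV(x_i)$.
\end{lemma}

An implementable allocation need not have monotone depths, because the scheduler can offset a large depth with a high priority. The next result shows that doing so never helps.

\begin{proposition}\label{prop:structure}
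If $(x,w)$ is implementable, then $\W(\hat x,w^*(\hat x))\ge\W(x,w)$. Consequently,
\[
\W_D=\max\Big\{\sum_{i=1}^n\lambda_i\big(V(x_i)-\theta_iw_i^*(x)\big):\ 0\le x_1\le\dots\le x_n,\ \sigma_n<1\Big\}.
\]
\end{proposition}

Thus an optimal menu needs neither strategic delay nor randomized priorities. We now state the main result. The curvature of $V$ enters through
\[
\beta=\inf_{x>0}\frac{V(x/2)}{V(x)}\in\big[\tfrac12,1\big].
\]

\begin{proposition}\label{prop:main}
For every population with $n$ types,
\begin{equation}\label{eq:main}
\W_D\ \ge\ \Big(1-(1-\beta)\frac{n-1}{n}\Big)\W_C\ \ge\ \frac{n+1}{2n}\,\W_C.
\end{equation}
Conversely, fix $n$, $\epsilon>0$, and any $V$ with $\beta=1/2$. Then some population with $n$ types satisfies
\[
\W_D<\Big(\frac{n+1}{2n}+\epsilon\Big)\W_C.
\]
\end{proposition}

The menu behind \eqref{eq:main} takes centralized depths $x$ and offers $t_n\hat x$ with strict priority. Lemmas~\ref{lem:lower}--\ref{lem:iron} show that each $L_k$ is then at most $t_n$ times its centralized value. In the tight example, all sensitivities are nearly equal and each type is much rarer than the next more patient one. The centralized decision maker uses all $n$ types to separate short jobs from long ones. A menu cannot do this, since a long wait for any rare type forces an equally long wait on the patient majority.

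\begin{table}[htbp]
\centering
\caption{Supremum of the welfare gap over all populations with $n$ types}\label{tab:gap}
\begin{tabular}{lcccc}
\toprule
Value function & $n=2$ & $n=3$ & $n=10$ & $n\to\infty$\\
\midrule
$2x$,\ \ $2\log(1+x)$,\ \ $2-2e^{-x}$ & $1/4$ & $1/3$ & $9/20$ & $1/2$\\
$2\sqrt x$ & $\le0.147$ & $\le0.196$ & $\le0.264$ & $\le0.293$\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:gap} applies Proposition~\ref{prop:main} to the value functions in Tables~1 and~2 of EKT. For the strictly concave ones, the gaps reported there are below $2\%$. Strict concavity alone does not improve the worst case, however, because $\beta=1/2$ whenever $V'(0+)$ is finite.

\section{General-Type Model}\label{sec:general}

We now let $F$ be arbitrary, and we strengthen the benchmark. Let $\W_C^+\ge\W_C$ be the supremum of welfare when each depth may be drawn from a type-dependent distribution, and the scheduler learns the realized service time as soon as the depth is drawn. The menu still uses deterministic depths and does not observe service times. The proofs for this section are in Appendix~\ref{app:general}.

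The role of Lemma~\ref{lem:lower} is played by a known bound. It combines Theorem~5.8 of \citet{WHO} with the optimality of shortest-remaining-processing-time scheduling \citep{Schrage}; see also Proposition~4.10 of \citet{SHS}.

\begin{lemma}\label{lem:log}
In an M/G/1 queue with load $\sigma<1$, the mean number of customers is at least $-\ln(1-\sigma)$ under every preemptive rule, even if service times are known on arrival.
\end{lemma}

\begin{proposition}\label{prop:general}
For every $F$ and $V$, we have $\W_D\ge\frac12\W_C^+\ge\frac12\W_C$. Conversely, let $V(x)=x$ and $\epsilon>0$. There is an instance with $\W_D<(\frac12+\epsilon)\W_C$ in which $F$ consists of one atom, of probability less than $\epsilon$, and an absolutely continuous part.
\end{proposition}

EKT show that the gap vanishes when $F$ has a positive density. Proposition~\ref{prop:general} shows that this conclusion is sensitive to small atoms. A small group of identical customers can generate nearly all of a menu's welfare, and the menu must give all of them the same depth.

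\section{Extensions}\label{sec:ext}

We now let $\xi$ have a general distribution on $(0,\infty)$ with mean one, and write $c=\E[\xi^2]/2$. The exponential case has $c=1$. Both $\W_C$ and $\W_D$ are evaluated under the given distribution. The proofs for this section are in Appendix~\ref{app:ext}.

\subsection{NBUE Service Times}
The variable $\xi$ is \emph{new better than used in expectation} (NBUE) if $\E[\xi-a\mid\xi>a]\le1$ whenever $\Prob(\xi>a)>0$. Examples are deterministic, uniform, Erlang, and exponential service times, and all distributions with increasing hazard rate. In this class $1/2\le c\le1$. Define $g_n(\sigma)=n\big(1-(1-\sigma)^{1/n}\big)$.

\begin{lemma}\label{lem:nbue}
Let $\xi$ be NBUE. In any feasible allocation, a set of at most $n$ types with total load $\sigma$ has on average at least $c\,\ell_n(\sigma)+(1-c)\,g_n(\sigma)$ customers in the system.
\end{lemma}

\begin{proposition}\label{prop:nbue}
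If $\xi$ is NBUE, then \eqref{eq:main} holds for every population with $n$ types.
\end{proposition}

Together with Proposition~\ref{prop:main}, this shows that exponential service times are the worst case in the NBUE class.

\subsection{Service Times with Finite Variance}

\begin{proposition}\label{prop:moment}
Suppose $c<\infty$, and let $\gamma=\max\{1,c\}$. For every $F$ and $V$,
\[
\W_D\ \ge\ \frac{1}{1+\gamma}\,\W_C^+ .
\]
In particular, $\W_D\ge\W_C^+/2$ if the coefficient of variation of $\xi$ is at most one.
\end{proposition}

The proof also allows the shape of the distribution to vary with depth, provided that the service time at depth $x$ has mean $x$ and second moment at most $2\gamma x^2$. The five distributions calibrated in Table~3 of EKT satisfy this moment condition with $\gamma=1$. Their case study reports a loss of $53.4\%$, but it permits only five positive depths and no preemption, so it lies outside our model.

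\subsection{Arbitrary Service Times}
The bound in Lemma~\ref{lem:log} does not depend on the distribution, so one might expect the factor $1/2$ to hold for every $\xi$. This is false.

\begin{proposition}\label{prop:heavy}
For every $\xi$ and every instance with $n$ types, $\W_D\ge\W_C/n$. Conversely, there is one distribution of $\xi$ such that, for every $n\ge2$ and $\epsilon>0$, some instance with $n$ types satisfies
\[
\W_D<\Big(\frac{3}{\lfloor n/2\rfloor}+\epsilon\Big)\W_C .
\]
\end{proposition}

With a heavy tail, an impatient customer's job can run so long that it competes with jobs of much greater depth. The centralized decision maker avoids this competition by giving extreme depths to rare types. Incentive compatibility rules out those depths, and a menu can then profitably serve only one of many customer groups.

\section{Conclusion}\label{sec:conclusion}

In the model of EKT, private delay sensitivities cost at most a fraction $(n-1)/(2n)$ of the welfare with $n$ types, and at most one half in general. Both bounds are exact, and menus with monotone depths and strict priorities achieve them. The guarantees extend to broad classes of service times, but not to all.

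Some questions remain. For $\beta>1/2$, and for $c>1$, we do not claim that our constants are tight. Over all service-time distributions, we determine the worst case only up to a constant factor. We also do not treat multiple servers or nonpreemptive scheduling.

\begin{thebibliography}{99}\small
\bibitem[Af\`eche(2013)]{Afeche} Af\`eche P (2013) Incentive-compatible revenue management in queueing systems: Optimal strategic delay. \emph{Manufacturing \& Service Operations Management} 15(3):423--443.
\bibitem[Af\`eche and Pavlin(2016)]{AP} Af\`eche P, Pavlin JM (2016) Optimal price/lead-time menus for queues with customer choice: Segmentation, pooling, and strategic delay. \emph{Management Science} 62(8):2412--2436.
\bibitem[Anand et~al.(2011)]{Anand} Anand KS, Pa\c{c} MF, Veeraraghavan S (2011) Quality--speed conundrum: Trade-offs in customer-intensive services. \emph{Management Science} 57(1):40--56.
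\bibitem[Barlow et~al.(1972)]{Barlow} Barlow RE, Bartholomew DJ, Bremner JM, Brunk HD (1972) \emph{Statistical Inference under Order Restrictions} (Wiley).
\bibitem[Coffman and Mitrani(1980)]{CM} Coffman EG, Mitrani I (1980) A characterization of waiting time performance realizable by single-server queues. \emph{Operations Research} 28(3):810--821.
\bibitem[Elmachtoub et~al.(2026)]{EKT} Elmachtoub AN, Kanoria Y, Tan JY (2026) Joint service depth and priority design in queueing systems. arXiv:2610.33334.
\bibitem[Ha(2001)]{Ha} Ha AY (2001) Optimal pricing that coordinates queues with customer-chosen service requirements. \emph{Management Science} 47(7):915--930.
\bibitem[Harchol-Balter(2013)]{HB} Harchol-Balter M (2013) \emph{Performance Modeling and Design of Computer Systems} (Cambridge University Press).
\bibitem[Harris et~al.(2026)]{Harris} Harris K, Prasad S, Trockman A, Haghtalab N, Jordan MI (2026) Inference auctions. arXiv:2609.40070.
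\bibitem[Kalyanasundaram and Pruhs(2000)]{KP} Kalyanasundaram B, Pruhs K (2000) Speed is as powerful as clairvoyance. \emph{Journal of the ACM} 47(4):617--643.
\bibitem[McDougall and Sankaralingam(2026)]{McDougall} McDougall I, Sankaralingam K (2026) Pricing time, not just tokens: Latency-aware mechanism design for LLM inference. arXiv:2609.40098.
\bibitem[Mendelson and Whang(1990)]{MW} Mendelson H, Whang S (1990) Optimal incentive-compatible priority pricing for the M/M/1 queue. \emph{Operations Research} 38(5):870--883.
\bibitem[Motwani et~al.(1994)]{MPT} Motwani R, Phillips S, Torng E (1994) Nonclairvoyant scheduling. \emph{Theoretical Computer Science} 130(1):17--47.
\bibitem[Mussa and Rosen(1978)]{MR} Mussa M, Rosen S (1978) Monopoly and product quality. \emph{Journal of Economic Theory} 18(2):301--317.
\bibitem[Myerson(1981)]{Myerson} Myerson RB (1981) Optimal auction design. \emph{Mathematics of Operations Research} 6(1):58--73.
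\bibitem[Roughgarden and Tardos(2002)]{RT} Roughgarden T, Tardos \'E (2002) How bad is selfish routing? \emph{Journal of the ACM} 49(2):236--259.
\bibitem[Schrage(1968)]{Schrage} Schrage L (1968) A proof of the optimality of the shortest remaining processing time discipline. \emph{Operations Research} 16(3):687--690.
\bibitem[Scully et~al.(2020a)]{SGH} Scully Z, Grosof I, Harchol-Balter M (2020a) The Gittins policy is nearly optimal in the M/G/$k$ under extremely general conditions. \emph{Proc.\ ACM Meas.\ Anal.\ Comput.\ Syst.} 4(3).
\bibitem[Scully and Harchol-Balter(2021)]{SH} Scully Z, Harchol-Balter M (2021) The Gittins policy in the M/G/1 queue. \emph{WiOpt 2021}. Extended version, arXiv:2111.10703.
\bibitem[Scully et~al.(2020b)]{SHS} Scully Z, Harchol-Balter M, Scheller-Wolf A (2020b) Simple near-optimal scheduling for the M/G/1. \emph{Proc.\ ACM Meas.\ Anal.\ Comput.\ Syst.} 4(1), Article 11.
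\bibitem[Wierman et~al.(2005)]{WHO} Wierman A, Harchol-Balter M, Osogami T (2005) Nearly insensitive bounds on SMART scheduling. \emph{Proc.\ ACM SIGMETRICS}, 205--216.
\end{thebibliography}

\appendix

\section{Proofs for Sections~\ref{sec:model} and~\ref{sec:finite}}\label{app:finite}

\subsection{Proofs of Lemmas~\ref{lem:ic}--\ref{lem:iron}}

\begin{proof}[Proof of Lemma~\ref{lem:ic}]
Adding the incentive constraints of two types gives $(\theta-\theta')(w(\theta)-w(\theta'))\le0$. Conversely, extend $w$ to a nonincreasing function on $[\underline\theta,\bar\theta]$. Put $U(\theta)=\int_\theta^{\bar\theta}w(v)\,dv\ge0$, and charge $p(\theta)=V(x(\theta))-\theta w(\theta)-U(\theta)$. A customer of type $\theta$ who reports $\theta'$ obtains $U(\theta')+(\theta'-\theta)w(\theta')$, which is at most $U(\theta)$ by monotonicity.
\end{proof}

The next lemma is the usual achievable-region argument for the $c\mu$-rule, in the form that we need.

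\begin{lemma}\label{lem:abel}
Let $y$ be monotone with $\sigma_n(y)<1$, and let $w\ge0$. Suppose that
\[
\sum_{i\le k}\lambda_iy_iw_i\ \ge\ \frac{Q_k(y)}{1-\sigma_k(y)}
\]
for $k=n$ and for every $k$ with $y_k<y_{k+1}$. Then $L_n(w)\ge L_n(w^*(y))$.
\end{lemma}

\begin{proof}
By \eqref{eq:prio}, $\lambda_iy_iw_i^*(y)=Q_i/(1-\sigma_i)-Q_{i-1}/(1-\sigma_{i-1})$. The hypothesis therefore says that $\sum_{i\le k}\lambda_iy_i(w_i-w_i^*(y))\ge0$ for these $k$. For each such $k$ with $y_k>0$, multiply by $1/y_k-1/y_{k+1}$, where $1/y_{n+1}=0$. Summing gives $\sum_{i:\,y_i>0}\lambda_i(w_i-w_i^*(y))\ge0$. Finally, $w_i^*(y)=0$ when $y_i=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Relabel the first $k$ types in order of increasing depth. This changes neither $L_k$ nor $\sigma_k$. Apply Lemma~\ref{lem:abel} to these types, using \eqref{eq:cons}, and drop the second term of \eqref{eq:prio}. We obtain
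\[
L_k(w)\ \ge\ \sum_{i\le k}\frac{\rho_i}{1-\sigma_i}=\sum_{i\le k}\Big(\frac{1-\sigma_{i-1}}{1-\sigma_i}-1\Big).
\]
The $k$ ratios have product $1/(1-\sigma_k)$. Append $n-k$ ratios equal to one. The AM--GM inequality then gives $L_k(w)\ge\ell_n(\sigma_k)$.

The binomial series gives $\ell_n(\sigma)=\sum_{m\ge1}b_m\sigma^m$, with $b_1=1$ and
\[
\frac{b_{m+1}}{b_m}=\frac{m+1/n}{m+1}\ \ge\ \frac{1+1/n}{2}=t_n .
\]
Hence $\ell_n(\sigma)\ge\sum_{m\ge1}t_n^{m-1}\sigma^m=\sigma/(1-t_n\sigma)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Both terms of \eqref{eq:prio} are nondecreasing in $i$, so Lemma~\ref{lem:ic} applies. Since $x$ is monotone, $\lambda_iQ_{i-1}\le\rho_i\sigma_{i-1}$. Therefore
\[
\lambda_iw_i^*(x)\ \le\ \frac{\rho_i}{1-\sigma_i}\Big(1+\frac{\sigma_{i-1}}{1-\sigma_{i-1}}\Big)=\Delta_i ,
\]
and $\sum_{i\le k}\Delta_i=\sigma_k/(1-\sigma_k)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:iron}]
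The minorant is convex and nonnegative, and it starts at the origin. Its slopes are therefore nonnegative and nondecreasing. Its value at the $k$th point is $\sigma_k(\hat x)$, and it meets the data at the end of every block. This proves the statements about loads. It also shows that, on each block, $\hat x$ is the $\lambda$-weighted average of $x$. Jensen's inequality on each block gives the last claim.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:structure}}
\begin{proof}
Let $(x,w)$ be implementable. By \eqref{eq:cost} and Lemma~\ref{lem:iron}, it suffices to show that $L_k(w)\ge L_k(w^*(\hat x))$ for every $k$.

\textbf{The case $k=n$.} Let $D_j=\sigma_j(x)-\sigma_j(\hat x)\ge0$, and let $m$ end a block, so that $D_m=0$. Since $w$ is nondecreasing, summation by parts gives
\[
\sum_{i\le m}\lambda_i(x_i-\hat x_i)w_i=\sum_{j<m}D_j(w_j-w_{j+1})\le0 .
\]
Jensen's inequality on each block gives $Q_m(x)\ge Q_m(\hat x)$. With \eqref{eq:cons},
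\[
\sum_{i\le m}\lambda_i\hat x_iw_i\ \ge\ \sum_{i\le m}\lambda_ix_iw_i\ \ge\ \frac{Q_m(x)}{1-\sigma_m(x)}\ \ge\ \frac{Q_m(\hat x)}{1-\sigma_m(\hat x)} .
\]
Lemma~\ref{lem:abel} now gives $L_n(w)\ge L_n(w^*(\hat x))$.

\textbf{The case $k<n$.} Let $y$ be the ironed version of $(x_1,\dots,x_k)$. The same argument, applied to the first $k$ types, gives $L_k(w)\ge L_k(w^*(y))$. The slopes of the minorant satisfy the max--min formula \citep{Barlow}
\[
\hat x_i=\max_{a\le i}\ \min_{i\le b\le n}\ \frac{\sum_{j=a}^b\lambda_jx_j}{\sum_{j=a}^b\lambda_j}.
\]
The formula for $y_i$ restricts $b$ to be at most $k$, so $y_i\ge\hat x_i$ for $i\le k$. Since \eqref{eq:prio} is nondecreasing in every depth, $L_k(w^*(y))\ge L_k(w^*(\hat x))$.

The expression for $\W_D$ follows from Lemma~\ref{lem:upper}. The maximum is attained because the depths are bounded, the objective is continuous, and by Lemma~\ref{lem:lower} it tends to $-\infty$ as $\sigma_n\to1$.
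\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}
\begin{proof}
\textbf{Part 1: the guarantee.} Let $(x,w)$ be feasible. Put $t=t_n$ and $y=t\hat x$. By Lemma~\ref{lem:upper}, $(y,w^*(y))$ is implementable. Lemmas~\ref{lem:upper}, \ref{lem:iron}, and~\ref{lem:lower}, in this order, give
\[
L_k(w^*(y))\ \le\ \frac{\sigma_k(y)}{1-\sigma_k(y)}\ \le\ \frac{t\sigma_k(x)}{1-t\sigma_k(x)}\ \le\ t\,L_k(w)\qquad\text{for every }k.
\]
By \eqref{eq:cost}, the new delay cost is at most $t$ times the old one.

For any $z\ge0$, we have the convex combination $tz=2(1-t)\cdot\frac z2+(2t-1)\cdot z$. Concavity gives $V(tz)\ge t'V(z)$, where
\[
t'=2(1-t)\beta+2t-1=1-(1-\beta)\frac{n-1}{n}\ \ge\ t .
\]
Using Lemma~\ref{lem:iron} again,
\[
\W(y,w^*(y))\ \ge\ t'\sum_i\lambda_iV(x_i)-t\sum_i\theta_i\lambda_iw_i\ \ge\ t'\,\W(x,w).
\]
Taking the supremum over $(x,w)$ proves \eqref{eq:main}.

\textbf{Part 2: tightness for $V(x)=x$.} Fix $q\in(0,1)$ and put $\theta=q^{n+1}$. For small $\delta>0$, let
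\[
\lambda_i=\delta^{-i},\qquad \theta_i=\theta+(n-i)\delta .
\]
Consider the allocation with loads $\rho_i=q^{n-i}(1-q)$ and the reversed priority order $n,n-1,\dots,1$. All its depths are at most one. The types ahead of type $i$ have total load $1-q^{n-i}$. Formula \eqref{eq:prio}, applied in the reversed order, gives
\[
\lambda_iw_i=\frac{1-q}{q}+\frac{1}{q^{2(n-i)+1}}\sum_{j>i}\frac{\lambda_i}{\lambda_j}\rho_j^2\ \longrightarrow\ \frac{1-q}{q}\qquad(\delta\to0).
\]
The welfare of this allocation therefore tends to
\[
A(q)=1-q^n-n\theta\,\frac{1-q}{q}=1-(n+1)q^n+nq^{n+1}.
\]

Now take any implementable allocation. It has $x_i\le w_i\le w_n$ for every $i$. The types other than $n$ have total arrival rate at most $\eta\lambda_n$, where $\eta=\delta/(1-\delta)$. They therefore contribute at most $\eta\lambda_nw_n$ to welfare. By \eqref{eq:cons}, $\lambda_nw_n\ge\rho_n/(1-\rho_n)$. Hence, for $\eta<\theta$,
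\[
\W_D\ \le\ \sup_{0\le\rho<1}\Big\{\rho-(\theta-\eta)\frac{\rho}{1-\rho}\Big\}=\big(1-\sqrt{\theta-\eta}\big)^2 .
\]
As $\delta\to0$, this bound tends to $(1-q^{(n+1)/2})^2$. Since $A(1)=0$ and $A'(q)=-n(n+1)q^{n-1}(1-q)$, we have $A(q)>0$ and
\[
\lim_{q\to1}\frac{(1-q^{(n+1)/2})^2}{A(q)}=\frac{(n+1)^2/4}{n(n+1)/2}=\frac{n+1}{2n}.
\]
Choosing $q$ near one and then $\delta$ small proves tightness.

\textbf{Part 3: tightness for any $V$ with $\beta=1/2$.} Fix an instance from Part~2, with total arrival rate $\lambda$, and let $\zeta>0$. Choose $b>0$ with $V(2b)\ge(2-\zeta)V(b)$. Changing the units of time and money replaces $V$ by $\tilde V(x)=V(bx)/V(b)$ and preserves welfare ratios, so it suffices to use $\tilde V$.

Concavity gives $\tilde V(x)\le x$ for $x\ge1$. For $0\le x\le1$, it gives
\[
x\ \le\ \tilde V(x)\ \le\ 1-(1-x)\big(\tilde V(2)-1\big)\ \le\ x+\zeta .
\]
The centralized allocation of Part~2 has depths at most one, so its welfare does not fall when the linear function is replaced by $\tilde V$. The welfare of any menu rises by at most $\lambda\zeta$. Let $\zeta\to0$.
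\end{proof}

\section{Proofs for Section~\ref{sec:general}}\label{app:general}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
\textbf{Part 1: the guarantee.} Fix a policy allowed in the definition of $\W_C^+$, with value rate $G$ and finite delay cost $C$. For $\delta>0$, partition $[\underline\theta,\bar\theta]$ into finitely many intervals whose endpoints have ratio at most $1+\delta$. Number the intervals of positive probability from the most impatient, and call them classes. Let $\theta_i$ be the upper endpoint of class $i$. Let $\lambda_i$, $x_i$, and $w_i$ be its arrival rate, mean depth, and mean sojourn time. By Jensen's inequality and the choice of intervals,
\[
\sum_i\lambda_iV(x_i)\ge G,\qquad \sum_i\theta_i\lambda_iw_i\le(1+\delta)C .
\]
The first $k$ classes form an M/G/1 queue in which service to other classes counts as idling. Lemma~\ref{lem:log} and the inequality $m\le2^{m-1}$ give
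\[
L_k(w)\ \ge\ -\ln(1-\sigma_k)=\sum_{m\ge1}\frac{\sigma_k^m}{m}\ \ge\ \frac{\sigma_k}{1-\sigma_k/2}.
\]

Give all of class $i$ the depth $y_i=\hat x_i/2$ and the $i$th priority. Types in an interval of probability zero receive the option of an adjacent class. By Lemmas~\ref{lem:ic}, \ref{lem:upper}, and~\ref{lem:iron}, this allocation is implementable, and
\[
L_k(w^*(y))\ \le\ \frac{\sigma_k(x)/2}{1-\sigma_k(x)/2}\ \le\ \frac12L_k(w).
\]
Its value rate is at least $G/2$. By \eqref{eq:cost}, its delay cost is at most $(1+\delta)C/2$. Let $\delta\to0$, and take the supremum over policies.

\textbf{Part 2: tightness.} Use the instance in Part~2 of the proof of Proposition~\ref{prop:main}, with $n$ large. For each $i<n$, spread the sensitivities of type $i$ uniformly over $(\theta_i-\delta,\theta_i]$. This does not lower the welfare of the centralized allocation. The bound on $\W_D$ is unchanged, because it uses only the atom at the lowest sensitivity and the total rate of the other customers.

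Finally, add customers with sensitivities uniform on $[2,3]$, at a rate large enough that the atom has probability less than $\epsilon$. The centralized allocation gives them depth zero. Since $w\ge x$, they make a nonpositive contribution to every menu.
\end{proof}

\section{Proofs for Section~\ref{sec:ext}}\label{app:ext}

We use two standard facts about stationary queues. Poisson arrivals see time averages (PASTA). If each customer generates a nonnegative cost over time, then the mean total cost rate equals the arrival rate times the mean cost per customer (Campbell's formula).

\subsection{Proof of Lemma~\ref{lem:nbue}}
\begin{proof}
Discard types with depth zero. Label the remaining types $1,\dots,m$ in order of increasing depth, and define $\sigma_j$ and $\Delta_j$ in this order. Let $N<\infty$ be the mean number of their customers with unfinished service. Step~1 is the stopping problem of \citet{SGH}, specialized to our setting.

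\textbf{Step 1: a stopping problem.} Fix a type with service time $S$. Put $P(a)=\Prob(S>a)$ and $H(a)=\int_a^\infty P(v)\,dv$. For an attained service $a$ with $P(a)>0$, and for $r>0$, define
\[
J(a,r)=\min_{b\in[a,\infty]}\E\big[\min\{S,b\}-a+r\mathbf 1\{S>b\}\mid S>a\big]
=\frac{H(a)+\min_{b\in[a,\infty]}\{rP(b)-H(b)\}}{P(a)} .
\]
The function $rP-H$ is lower semicontinuous on $[a,\infty]$, so it has a largest minimizer $b(a,r)$. This minimizer is nondecreasing in both arguments and right-continuous in $r$, hence measurable. Call $z(a,r)=\min\{S,b(a,r)\}-a$ the $r$-work of the customer. We need four properties.
\begin{enumerate}
\item[(a)] The sum $a+z(a,r)$ is nondecreasing in $a$. Thus $r$-work falls no faster than service is received.
\item[(b)] If $r\ge\E S$, the NBUE property gives $rP\ge H$. Then $b(a,r)=\infty$, $z(a,r)=S-a$, and $J(a,r)=H(a)/P(a)$.
\item[(c)] We have $\E[\min\{S-a,r\}\mid S>a]\le J(a,r)\le r$. The lower bound holds for every choice of $b$, and the upper bound comes from $b=a$.
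\item[(d)] For $u>0$, we have $\int_u^\infty\E[z(a,r)\mid S>a]\,r^{-2}\,dr=J(a,u)/u$. Indeed, $J(a,\cdot)$ is bounded and concave, with derivative $P(b(a,r))/P(a)$ almost everywhere. The integrand therefore equals $-\partial_r\big(J(a,r)/r\big)$.
\end{enumerate}

Let $Z_r$ be the total $r$-work of the customers present from our $m$ types. Given the scheduler's information, a customer with attained service $a$ has service time distributed as $S$ conditional on $S>a$. Hence $\E Z_r\le x_mN<\infty$ by the NBUE property. By (c) and (d) with $u\to0$,
\begin{equation}\label{eq:wine}
N\ \ge\ \int_0^\infty\frac{\E Z_r}{r^2}\,dr .
\end{equation}

\textbf{Step 2: a lower bound on $r$-work.} Put
\[
B(r)=\sum_i\lambda_i\,\E\int_0^{S_i}z_i(a,r)\,da,\qquad \sigma(r)=\sum_{i:\,x_i\le r}\rho_i ,
\]
where the subscript $i$ indicates the type. For a customer $e$, let $s_e(\tau)$ and $z_e(\tau)$ be its service rate and $r$-work at time $\tau$. Both are zero when it is absent. Since $\sum_es_e\le1$,
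\[
Z_r\ \ge\ \sum_ez_es_e+\sum_{e\text{ arrives before }e'}\big(z_es_{e'}+z_{e'}s_e\big).
\]
The first sum has mean $B(r)$ by Campbell's formula.

For the second sum, let $e'$ have depth at most $r$ and arrive at time $\tau_0$. By (b), $z_{e'}$ is its remaining service time $R(\tau)$. By (a), $z_e(\tau)\ge Y(\tau):=\big(z_e(\tau_0)-\int_{\tau_0}^\tau s_e\big)^+$ for $\tau\ge\tau_0$. Since $-(YR)'\le Ys_{e'}+Rs_e$ almost everywhere, the term for the pair $(e,e')$ has time integral at least $z_e(\tau_0)S_{e'}$. Summing over $e$ gives $S_{e'}$ times the $r$-work that $e'$ finds on arrival. By PASTA and Campbell's formula, the second sum has mean at least $\sigma(r)\E Z_r$. Therefore
\begin{equation}\label{eq:rwork}
\E Z_r\ \ge\ \frac{B(r)}{1-\sigma(r)}=B(r)\Big(1+\sum_j\Delta_j\mathbf 1\{r\ge x_j\}\Big).
\end{equation}

\textbf{Step 3: integration.} By (d),
\[
\Gamma(u):=\int_u^\infty\frac{B(r)}{r^2}\,dr=\sum_i\Gamma_i(u),\qquad
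\Gamma_i(u)=\frac{\lambda_i}{u}\int_0^\infty P_i(a)J_i(a,u)\,da .
\]
For $u\ge x_i$, property (b) gives $\Gamma_i(u)=\lambda_i\E[S_i^2]/(2u)=c\rho_ix_i/u$. For every $u>0$, property (c) gives
\[
\Gamma_i(u)\ \ge\ \frac{\lambda_i}{u}\,\E\int_0^{S_i}\min\{v,u\}\,dv\ \ge\ \rho_i\Big(1-\frac{u}{2x_i}\Big).
\]
In particular, $\Gamma(0+)\ge\sigma$. By \eqref{eq:wine} and \eqref{eq:rwork}, $N\ge\Gamma(0+)+\sum_j\Delta_j\Gamma(x_j)$. We evaluate $\Gamma_i(x_j)$ by the exact formula for $i\le j$, and use the lower bound for $i>j$:
\[
N\ \ge\ \sigma+\sum_j\Delta_j\Big(c\rho_j+\sum_{i>j}\rho_i\Big)+\sum_{j<i}\frac{x_j}{x_i}\Big(c\rho_j\Delta_i-\frac12\rho_i\Delta_j\Big).
\]
The last sum is nonnegative, because $c\ge1/2$ and $\Delta_i/\rho_i$ is increasing in $i$. Since $1+\sum_{j<i}\Delta_j=1/(1-\sigma_{i-1})$, the remaining terms give
\[
N\ \ge\ \sum_i\Big(\frac{(1-c)\rho_i}{1-\sigma_{i-1}}+\frac{c\rho_i}{1-\sigma_i}\Big)=\sum_if\Big(\ln\frac{1-\sigma_{i-1}}{1-\sigma_i}\Big),
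\]
where $f(v)=(1-c)(1-e^{-v})+c(e^v-1)$. This function vanishes at zero, and it is convex on $[0,\infty)$ because $c\ge1/2$. Append $n-m$ arguments equal to zero and apply Jensen's inequality:
\[
N\ \ge\ nf\Big(-\frac{\ln(1-\sigma)}{n}\Big)=c\,\ell_n(\sigma)+(1-c)\,g_n(\sigma).\qedhere
\]
\end{proof}

Lemma~\ref{lem:nbue} also gives Lemma~\ref{lem:log} without any regularity assumption on the distribution. Round the known service times down to a finite grid, and treat each of the $n$ positive grid values as a type with $\xi\equiv1$. The rounded queue can simulate any rule for the original queue, and no customer leaves later. If its load is $\sigma'$, the bound with $c=1/2$ equals $n\sinh(-\ln(1-\sigma')/n)\ge-\ln(1-\sigma')$. Refining the grid proves the claim.

\subsection{Proofs of Propositions~\ref{prop:nbue} and~\ref{prop:moment}}

\begin{proof}[Proof of Proposition~\ref{prop:nbue}]
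Take monotone depths $y$. Use preemptive priority in the order $1,\dots,n$, and first-come, first-served order within each type. With all loads computed from $y$, the sojourn times are \citep{HB}
\[
\tilde w_i=\frac{y_i}{1-\sigma_{i-1}}+\frac{cQ_i}{(1-\sigma_{i-1})(1-\sigma_i)} .
\]
They are nondecreasing in $i$. Since $\lambda_iQ_i\le\rho_i\sigma_i$,
\[
\lambda_i\tilde w_i\ \le\ \frac{\rho_i}{1-\sigma_{i-1}}+c\sigma_i\Delta_i=c\Delta_i+(1-c)\Big(1-\frac{1-\sigma_i}{1-\sigma_{i-1}}\Big).
\]
Sum over $i\le k$ and apply AM--GM as in Lemma~\ref{lem:lower}. This gives
\[
L_k(\tilde w)\ \le\ \frac{c\,\sigma_k(y)}{1-\sigma_k(y)}+(1-c)\,g_n(\sigma_k(y)).
\]

Now let $(x,w)$ be feasible, and put $t=t_n$, $y=t\hat x$, and $\sigma=\sigma_k(x)$. Then $\sigma_k(y)\le t\sigma$. We have $t\sigma/(1-t\sigma)\le t\ell_n(\sigma)$ by the second inequality of Lemma~\ref{lem:lower}. We also have $g_n(t\sigma)\le tg_n(\sigma)$, since $g_n$ is convex and vanishes at zero. As $g_n$ is increasing, Lemma~\ref{lem:nbue} yields $L_k(\tilde w)\le tL_k(w)$ for every $k$. The rest of Part~1 of the proof of Proposition~\ref{prop:main} applies unchanged.
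\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moment}]
Form classes as in the proof of Proposition~\ref{prop:general}. Put $t=1/(1+\gamma)\le1/2$ and $y=t\hat x$. Use preemptive priority between classes, and preemptive last-come, first-served order within each class.

A class-$i$ customer leaves at the end of a busy period. This period starts with its own service and the work of classes $1,\dots,i-1$ that it finds, and it is extended by later arrivals of classes $1,\dots,i$. With loads computed from $y$, the Pollaczek--Khinchine formula gives
\[
\tilde w_i=\frac1{1-\sigma_i}\Big(y_i+\frac{cQ_{i-1}}{1-\sigma_{i-1}}\Big),
\]
which is nondecreasing in $i$. Since $\lambda_icQ_{i-1}\le\gamma\rho_i\sigma_{i-1}$,
\[
\lambda_i\tilde w_i\ \le\ \Delta_i\big(1+(\gamma-1)\sigma_{i-1}\big)\ \le\ \int_{\sigma_{i-1}}^{\sigma_i}\frac{1+(\gamma-1)v}{(1-v)^2}\,dv .
\]
Write $\sigma=\sigma_k(x)$. Sum over $i\le k$, use $\sigma_k(y)\le t\sigma$, and substitute $v=tu$. Since $(\gamma-1)t=1-2t$,
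\[
L_k(\tilde w)\ \le\ t\int_0^{\sigma}\frac{1+(1-2t)u}{(1-tu)^2}\,du\ \le\ t\int_0^\sigma\frac{du}{1-u}\ \le\ t\,L_k(w).
\]
The second inequality holds because $(1+(1-2t)u)(1-u)=1-2tu-(1-2t)u^2\le(1-tu)^2$. The third is Lemma~\ref{lem:log}. The new allocation thus has value rate at least $tG$ and delay cost at most $t(1+\delta)C$. Let $\delta\to0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:heavy}}
\begin{proof}
\textbf{Part 1: the guarantee.} In a feasible allocation $(x,w)$, some type $i$ contributes at least $\W(x,w)/n$. This type can attain $w_i$ when served alone, since the scheduler can simulate the other types. Put $\Lambda=\sum_{j\ge i}\lambda_j$. Rescaling time shows that a single class with arrival rate $\Lambda$ and depth $\lambda_ix_i/\Lambda$ can attain the sojourn time $\lambda_iw_i/\Lambda$. Offer this option to all types $j\ge i$, and give the other types depth zero. The allocation is implementable. By concavity, its welfare is at least
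\[
\Lambda V(\lambda_ix_i/\Lambda)-\theta_i\lambda_iw_i\ \ge\ \lambda_i\big(V(x_i)-\theta_iw_i\big).
\]

\textbf{Part 2: the instance.} Let $\xi$ have density $1/(2y^2\ln^2y)$ on $(e,\infty)$. This part has probability $\pi<1/2$ and contributes $1/2$ to the mean. Put the remaining probability at the point $1/(2(1-\pi))\in[1/2,1)$. Then $\E\xi=1$, $\xi\ge1/2$, and
\[
T(y):=\E\big[\xi\mathbf 1\{\xi>y\}\big]=\frac1{2\ln y}\qquad(y\ge e).
\]

Fix $K=\lfloor n/2\rfloor$. All limits below are as $s\to\infty$. Put $h_k=s^{3^k}$ for $0\le k\le K+1$, and define
\[
M_k=e^{h_k},\qquad \varepsilon_k=\frac{h_k}{h_{K+1}},\qquad \theta_k=\varepsilon_k^{-2},\qquad a_k=\theta_k(1+\varepsilon_k).
\]
For $1\le k\le K$, we have $\varepsilon_k\to0$, and $\theta_k$ and $a_k$ grow polynomially in $s$. Let $V$ be the concave piecewise linear function with successive slopes $a_1>\dots>a_K$ and breakpoints $M_1,\dots,M_{K-1}$. Then
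\begin{equation}\label{eq:V}
V(M_k)\ge a_kM_k,\qquad V(x)\le a_1M_{k-1}+a_kx\quad\text{for all }x\ge0 .
\end{equation}
Each level $k=1,\dots,K$ has two types:
\begin{itemize}
\item a \emph{common} type, with sensitivity $\theta_k$ and arrival rate $\lambda_k=M_{k-1}^{-2}$;
\item a \emph{rare} type, with sensitivity $\theta_k(1+\varepsilon_k^2)$ and arrival rate $\lambda_k'=\varepsilon_k/(3M_k)$.
\end{itemize}
If $n$ is odd, add a type with sensitivity $2a_1$. It contributes at most zero to any allocation, and the centralized allocation below does not serve it.

\textbf{Part 3: the centralized welfare is at least $K/6-o(1)$.} Serve only the rare types, giving level $k$ the depth $M_k$. The total load is $o(1)$. Always serve the customers with least attained service. Under this rule, a job of size $v$ has mean sojourn time \citep{HB}
\[
\frac{v}{1-\rho(v)}+\frac{\sum_k\lambda_k'\,\E[\min\{M_k\xi,v\}^2]}{2(1-\rho(v))^2},\qquad
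\rho(v)=\sum_k\lambda_k'\,\E\min\{M_k\xi,v\}.
\]
The numerator of the second term is at most $v\rho(v)$. The sojourn time is therefore at most $v\big(1+(\frac32+o(1))\rho(v)\big)$, uniformly in $v$. Let $\xi'$ be an independent copy of $\xi$. The rare type of level $j$ has
\[
\frac{w_j'}{M_j}\ \le\ 1+\Big(\frac32+o(1)\Big)\sum_k\frac{\varepsilon_k}{3}\,\E\Big[\xi\min\Big\{\xi',\frac{M_j}{M_k}\xi\Big\}\Big].
\]
The expectation is at most one, so the terms with $k\le j$ sum to at most $(1+o(1))\varepsilon_j/3$. For $k>j$, put $y=M_k/M_j$ and split according to whether $\xi\le\sqrt y$. The expectation is then at most $y^{-1/2}+T(\sqrt y)=O(1/h_k)$. Moreover, $\varepsilon_k/h_k=1/h_{K+1}=o(\varepsilon_j)$. Hence $w_j'\le M_j\big(1+(\frac12+o(1))\varepsilon_j\big)$. By \eqref{eq:V}, level $j$ contributes at least
\[
\frac{\theta_j\varepsilon_j}{3}\Big[1+\varepsilon_j-(1+\varepsilon_j^2)\Big(1+\big(\tfrac12+o(1)\big)\varepsilon_j\Big)\Big]=\frac16-o(1).
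\]

\textbf{Part 4: every menu has welfare at most $1/2+o(1)$.} Fix an implementable allocation. The error terms below do not depend on it. Let $x_k$ and $w_k$ belong to the common type of level $k$, and put
\[
u_k=\lambda_kx_k<1,\qquad v_k=u_k/\varepsilon_k,\qquad N_k=\lambda_kw_k .
\]
By Lemma~\ref{lem:ic}, the rare type of level $k$ has sojourn time, and hence depth, at most $w_k$. For large $s$, we have $\lambda_k'/\lambda_k\le e^{-s}$ and $a_k\le2\theta_k$. Also $\lambda_ka_1M_{k-1}=o(1)$. Put $\eta=2e^{-s}$. By \eqref{eq:V}, the rare type contributes at most $\eta\theta_kN_k+o(1)$, and the common type at most $a_ku_k-\theta_kN_k+o(1)$. Since $\theta_k\varepsilon_ku_k=v_k$ and $\eta\theta_k=o(1)$, the welfare satisfies
\begin{equation}\label{eq:menu}
\W\ \le\ \sum_kv_k-(1-\eta)D+o(1),\qquad D=\sum_k\theta_k(N_k-u_k).
\end{equation}

The quantity $D$ is the mean rate at which common customers pay for time not spent in service. We bound it by charging delay to pairs. While two customers are both present, service given to one is waiting time for the other. Suppose a level-$k$ customer with service time $S_k$ arrives and finds a level-$j$ customer with remaining service $r$. One of the two must finish first, so this pair incurs a cost of at least $\min\{\theta_jS_k,\theta_kr\}$. Costs charged to different pairs add, because the total service rate is at most one.

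A customer with service time $S_j$ spends at least $dr$ units of time with remaining service in $dr$, for $0<r<S_j$. PASTA and Campbell's formula therefore give $D\ge\sum_{j,k}C_{jk}$, where
\[
C_{jk}=\lambda_j\lambda_k\,\E\int_0^{S_j}\min\{\theta_jS_k,\theta_kr\}\,dr,\qquad S_j=x_j\xi,\quad S_k=x_k\xi'.
\]
The identity $\int_0^{a}\min\{b,r\}\,dr+\int_0^b\min\{a,r\}\,dr=ab$ gives $C_{kk}=\theta_ku_k^2/2=v_k^2/2$. Now let $j<k$ and $x_j,x_k>0$. On the event $S_j>\theta_jx_k/\theta_k$, the integrand is at least $\theta_jx_k/2$ for $r\in[S_j/2,S_j]$, because $\xi'\ge1/2$. Thus
\[
C_{jk}\ \ge\ \frac{\theta_ju_ju_k}{4}\,T\Big(\frac{\theta_jx_k}{\theta_kx_j}\Big)
=\frac{v_jv_k}{4}\,\frac{h_k}{h_j}\,T\Big(\frac{\theta_jx_k}{\theta_kx_j}\Big).
\]

Fix $\alpha>0$, and suppose that $v_j,v_k\ge\alpha$ for some $j<k$. Then $x_j\ge\alpha\varepsilon_j$ and $x_k\le1/\lambda_k=e^{2h_{k-1}}$. For large $s$, the argument of $T$ is therefore at most $e^{3h_{k-1}}$. Since $T$ is nonincreasing and $h_k=h_{k-1}^3$,
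\[
C_{jk}\ \ge\ \frac{\alpha^2h_k}{24\,h_jh_{k-1}}\ \ge\ \frac{\alpha^2s}{24}.
\]
Each term $v_k-(1-\eta)v_k^2/2$ is at most $1/(2(1-\eta))$. So in this case \eqref{eq:menu} makes the welfare negative for large $s$. In the remaining case, at most one $v_k$ is as large as $\alpha$, and \eqref{eq:menu} gives $\W\le\frac12+K\alpha+o(1)$. Since $\alpha$ is arbitrary, $\W_D\le\frac12+o(1)$. Together with Part~3, this gives $\W_D/\W_C\le3/K+o(1)$.
\end{proof}

\end{document}
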